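\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Emb}{\mathrm{Emb}(\R^j,\R^n)}
\newcommand{\fEmb}{\overline{\mathrm{Emb}}(\R^j,\R^n)}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\Int}{\operatorname{Int}}
\numberwithin{equation}{section}

\begin{document}
\title{Seifert manifolds and 1-loop classes of embedding spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sakai and Watanabe that the spaces $\Emb$ and $\fEmb$ of long embeddings have nontrivial cohomology in degree $(n-j-2)k$. The cohomology class is the degree of one map, which counts closed circuits through $k$ Seifert manifolds. We evaluate it on a family of knots by the K\"unneth formula. The argument is the same in all dimensions with $n-j\ge2$, and needs no configuration space integrals or embedding calculus.
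\end{abstract}
\maketitle

\section{Introduction}

Let $\Emb$ be the space of \emph{long embeddings}, the smooth embeddings $\R^j\to\R^n$ which coincide with the standard inclusion $\iota$ outside the unit disk. Let $\fEmb$ be the homotopy fiber over $\iota$ of its inclusion into the space of long immersions. Throughout,
\[
 j\ge1,\qquad d:=n-j-2\ge0,\qquad k\ge2 .
\]

Bott \cite{Bo}, Cattaneo and Rossi \cite{CR} and Watanabe \cite{Wa} obtained invariants of long knots of codimension two from configuration space integrals of 1-loop graphs. Sakai and Watanabe extended these to cohomology classes with coefficients in a space $\calA_k$ of graphs. Their main theorem \cite[Theorem~1.1]{SW} states that, if $\calA_k\ne0$, then $H^{kd}_{DR}(\Emb;\calA_k)\neq0$ in four cases: $n$ odd; $n$ even, $j$ odd and $k\le4$; $n\ge12$ even and $j=3$; $n,j$ even, $d>0$ and $2kd>j(2n-3j-3)$. It states the same for $\fEmb$ whenever $n,j$ are even. The value of their class on their cycle is, up to sign, the class $[\Gamma^{(k)}]\in\calA_k$ of a polygonal graph. So the hypothesis in their precise statement \cite[Theorem~4.4]{SW} is $[\Gamma^{(k)}]\ne0$.

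Much of that proof deals with the boundary faces of compactified configuration spaces, which are the source of the restrictions on $n,j,k$. Yoshioka \cite{Y} has since modified the integrals to treat such faces, and this approach has been pursued for more general graphs \cite{I}. For $n-j\geq 3$ there are also homotopy theoretic proofs. Arone and Turchin \cite{AT} and Fresse, Turchin and Willwacher \cite{FTW} use embedding calculus and the formality of the little disks operads. Mu\~noz-Ech\'aniz \cite{ME} uses pseudoisotopy theory and algebraic $K$-theory, in a range of degrees.

In this paper we prove the following theorem by elementary algebraic topology.

\begin{Thm}[Theorems~\ref{thm:class}, \ref{thm:value}]\label{thm:main}
Suppose that one of the following holds:
\begin{equation}\tag{$*$}\label{star}
\begin{cases}
 n-j \text{ is even and } k\not\equiv n \pmod 2,\\
 n \text{ is odd, } j \text{ is even and } k\equiv3\pmod4,\\
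 n \text{ is even, } j \text{ is odd and } k\equiv1\pmod4.
\end{cases}
\end{equation}
Then there are a class $\zeta_k\in H^{kd}(\Emb;\Q)$ and a cycle $c_k:(S^d)^k\to\Emb$, which lifts to $\fEmb$, such that $\langle\zeta_k,c_k\rangle=\pm2k$. In particular $H^{kd}_{DR}(\Emb;A)$ and $H^{kd}_{DR}(\fEmb;A)$ are nontrivial for every real vector space $A\ne0$.
\end{Thm}

\begin{Prop}[\S\ref{sec:A}]\label{prop:A}
Condition \eqref{star} holds if $[\Gamma^{(k)}]\ne0$ in $\calA_k$. In even codimension it holds whenever $\calA_k\ne0$.
\end{Prop}

Together these give the theorem of Sakai and Watanabe, with no need to distinguish the four cases or to assume that one of them occurs. One point of its statement needs care. In odd codimension we take the hypothesis in the form $[\Gamma^{(k)}]\neq0$, in which the theorem is proved in \cite{SW}. This covers the one odd codimension case in which they show $\calA_k\ne0$, namely $n$ odd, $j$ even and $k=3$. We do not claim the conclusion from $\calA_k\ne0$ alone in odd codimension, and Remark~\ref{rem:odd} explains why that reading is too strong.

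The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item We write each knot of a family as the zero set of a map $\sigma:\R^n\to\R^{d+2}$. The preimages of $k$ rays serve as $k$ Seifert manifolds.
\item We count closed circuits which visit these in turn, moving in a fixed direction away from the knot and following the knot when near it. The Seifert manifolds are disjoint off the knot, so consecutive points of a circuit cannot collide. There are thus no boundary faces to study (\S\ref{sec:class}).
\item We take a Seifert manifold with $k$ pairs of handles and move the handles around one another cyclically. The count becomes a sum of $2k$ signs, which agree exactly when \eqref{star} holds (\S\ref{sec:value}).
\end{enumerate}

The closest earlier work is that of Leturcq \cite{Le}, who computed the codimension two integrals in terms of linking numbers of cycles on parallel Seifert hypersurfaces. Our method amounts to taking a formula of this kind as the definition, for families and in any codimension. Framed Seifert manifolds in higher codimension were used by Levine \cite{Lv}, and producing a prescribed Seifert matrix by linking handles goes back to Seifert. Resolving $k$ crossings over a product of spheres is the idea of \cite{CCL}, also used in \cite{Wa,SW}. The count of circuits is suggested by the relation between closed orbits and the Alexander polynomial \cite{Mi}.

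For $n-j\ge3$ the nonvanishing under \eqref{star} also follows from \cite{AT,FTW}, so what is new here is the proof. We do not compare $\zeta_k$ with the differential forms of \cite{SW}.

\section{Symmetries of a polygon}\label{sec:sign}

Consider the $k$-gon with vertices $1,\dots,k$ and sides $(i,i+1)$, where indices are taken modulo $k$. For $k=2$ it has two distinct sides. Let $\Dih_k$ be its symmetry group, of order $2k$.

\begin{Def}
For $g\in\Dih_k$ let $\sgn_0(g)$ and $\sgn_1(g)$ be the signs of the permutations of the vertices and of the sides. Let $\det g$ be $1$ for a rotation and $-1$ for a reflection. Define a character of $\Dih_k$ by
\[
 \chi(g):=\sgn_0(g)^{j+1}\,\sgn_1(g)^{n-1}\,(\det g)^{nk}.
\]
\end{Def}

\begin{Lem}\label{lem:sign}
The character $\chi$ is trivial if and only if \eqref{star} holds.
\end{Lem}

\begin{proof}
On the rotation $i\mapsto i+1$ its value is $(-1)^{(k-1)d}$. The reflection $i\mapsto k+1-i$ reverses the order of the $k$ vertices and of the first $k-1$ sides, and fixes the last side. On it the value is $(-1)^m$, where
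\[
 m=(j+1)\tbinom k2+(n-1)\tbinom{k-1}2+nk .
\]
If $d$ is even, then $m\equiv(n-1)(k-1)+nk\equiv n+k+1\pmod 2$. If $d$ is odd, the rotation requires $k$ to be odd. In that case $m\equiv\binom k2+1$ for odd $n$, and $m\equiv\binom{k-1}2$ for even $n$.
\end{proof}

\section{Cohomology classes of embedding spaces from Seifert manifolds}\label{sec:class}

We write points of $\R^n=\R^j\times\R^{d+2}$ as $(u,w)$. Let $e$ be the unit vector in the $u_1$-direction, which we think of as pointing to the right. Put $\dir x=x/|x|$, and let $D^m_\varepsilon\subset\R^m$ be the closed disk of radius $\varepsilon$. A \emph{family} is a smooth map $\varphi:B\to\Emb$, $b\mapsto\varphi_b$, from a compact manifold. If $B$ has boundary, we take $\varphi$ to be constant across a collar.

\subsection{Defining systems}

\begin{Def}
A \emph{defining system} $(F,\sigma)$ for a family $\varphi$ consists of
\begin{enumerate}
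\item a smooth family of proper embeddings $F_b:\R^j\times D^{d+2}_\varepsilon\to\R^n$, the \emph{tubes}, with $F_b(u,0)=\varphi_b(u)$, such that
\[
 F_b(u,w)=(u,w)\ \text{ for }u_1\ll0,\qquad \partial F_b/\partial u_1=e\ \text{ for }|u|\gg0;
\]
\item a continuous family of maps $\sigma_b:\R^n\to\R^{d+2}$ with $\sigma_bF_b(u,w)=w$ and $\sigma_b^{-1}(0)=\varphi_b(\R^j)$.
\end{enumerate}
\end{Def}

No condition is imposed on $\sigma$ at infinity, and the tubes may be twisted at the right end.

\begin{Lem}\label{lem:extend}
Every family has a defining system. Any defining system over $\partial B$ extends over $B$ after $\varepsilon$ is decreased.
\end{Lem}

\begin{proof}
By a partition of unity, choose a smooth family of vector fields $\xi_b$ on $\R^n$ which equal $\partial\varphi_b/\partial u_1$ along the knots, $\partial F_b/\partial u_1$ along the given tubes over $\partial B$, and $e$ outside a cube $(-L,L)^n$. Take $L$ large. Let $F_b(u,w)$ be the point reached at time $u_1+L$ by the trajectory of $\xi_b$ starting at $((-L,u_2,\dots,u_j),w)$. A trajectory crosses the hyperplane $u_1=-L$ at most once, so $F_b$ is an embedding. It extends $\varphi_b$ and the given tubes.

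The trajectories with $w=0$ all escape to the right, and those which miss the cube are straight. By compactness, the trajectories with $|w|\le\varepsilon$ all escape to the right within a bounded time if $\varepsilon$ is small. Hence $F$ satisfies (1).

Let $\mathcal T\subset B\times\R^n$ be the union of the tubes and $E$ the closure of its complement. We must extend $\sigma$ from $\partial E$ to $E$ as a map into $\R^{d+2}\setminus0\simeq S^{d+1}$. This sphere is a simple space, so the obstructions lie in the groups
\[
 H^*(E,\partial E)\cong H^*\bigl(B\times\R^n,\ \mathcal T\cup(\partial B\times\R^n)\bigr)
\]
with constant coefficients. These vanish, because $\mathcal T$ and $B\times\R^n$ are both bundles over $B$ with contractible fibers.
\end{proof}

\subsection{Circuits}

Fix distinct points $y_1,\dots,y_k$ in the open unit disk of $\R^{d+1}$, and let $\ell_i\subset\R^{d+2}$ be the closed ray $\R_{\ge0}(1,y_i)$. Two of these rays meet only at $0$.

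Given a defining system, choose a cube $Q=[-R,R]^n$ whose interior contains all points $F_b(u,w)$ for which $|u|\le1$ or $\partial F_b/\partial u_1\ne e$. Choose a continuous function $\rho:D^{d+2}_\varepsilon\to[0,\infty)$ which vanishes on the boundary and has $\rho(0)>2R$. Define $a_b:\R^n\to\R^n$ to be the identity outside the tube, and by
\[
 a_bF_b(u,w):=F_b(u+\rho(w)e,\,w)
\]
on the tube. Then $\sigma_ba_b=\sigma_b$, and $a_b$ moves every point of $\varphi_b(\R^j)\cap Q$ out of $Q$.

\begin{Def}
An \emph{$i$-th step} over $b\in B$ is a pair $(x,x')$ of points of $\R^n$ with
\[
 \sigma_b(x)\in\ell_i,\qquad\sigma_b(x')\in\ell_{i+1},\qquad x'-a_b(x)\in\R_{\ge0}\,e .
\]
Its \emph{track} is the path which runs from $x$ to $a_b(x)$ along the $u_1$-direction of the tube, and then straight to $x'$. A \emph{circuit} is a tuple $(b,x_1,\dots,x_k)$ such that $(x_i,x_{i+1})$ is an $i$-th step over $b$ for every $i$ modulo $k$.
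\end{Def}

\begin{Lem}\label{lem:compact}
\begin{enumerate}
\item If $(x,x')$ is a step with $x,x'\in Q$, then its track lies in $Q$, and $\sigma_b(x)\ne0$ and $x'\ne a_b(x)$.
\item All points $x_i$ of a circuit lie in $Q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Outside $\Int Q$ a track runs in the direction $e$. Since $Q$ is convex, a path composed of tracks cannot return to $Q$ after leaving it.

(1) It follows that the track lies in $Q$. In particular $a_b(x)\in Q$, so $x$ is not on the knot. Thus $\sigma_ba_b(x)=\sigma_b(x)$ lies in $\ell_i\setminus0$, and differs from $\sigma_b(x')\in\ell_{i+1}$.

(2) The tracks of a circuit form a closed path. This path is not constant, for $x_1=a_b(x_1)=x_2$ would give $\sigma_b(x_1)=0$, while $a_b$ has no fixed point on the knot. A nonconstant closed path cannot always run in the direction $e$. So it meets $Q$, and hence lies in $Q$.
\end{proof}

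\subsection{The class $\zeta_k$}

Consider the map
\[
 \Phi(b,x_1,\dots,x_k):=\Bigl(\dir\sigma_b(x_i),\ \dir\bigl(x_{i+1}-a_b(x_i)\bigr)\Bigr)_{i=1}^k\in(S^{d+1}\times S^{n-1})^k
\]
on the open subset $U\subset B\times(\R^n)^k$ where it is defined. The set of circuits is closed by definition. By Lemma~\ref{lem:compact} it is compact and contained in $U$. It is therefore the preimage of the point $p=(\dir(1,y_i),e)_{i=1}^k$.

If $B$ is closed and oriented of dimension $kd$, then the source and the target of $\Phi$ both have dimension $k(d+n)$. So the local degree \cite[VIII.4]{Do}
\[
 Z_k(\varphi):=\deg_p\Phi\in\mathbb Z
\]
is defined. It is the signed number of circuits.

\begin{Thm}\label{thm:class}
The integer $Z_k(\varphi)$ is independent of $F,\sigma,\rho$ and is an oriented bordism invariant of $\varphi$. There is a class $\zeta_k\in H^{kd}(\Emb;\Q)$ such that $\langle\zeta_k,\varphi_*[B]\rangle=Z_k(\varphi)$ whenever $B$ is stably parallelizable.
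\end{Thm}

\begin{proof}
The local degree is unchanged by a homotopy or bordism in which the preimage of $p$ is compact. The possible functions $\rho$ form a convex set, so $Z_k$ does not depend on $\rho$, nor on decreasing $\varepsilon$. By Lemma~\ref{lem:extend}, defining systems at the two ends of a bordism of families extend over the bordism, and Lemma~\ref{lem:compact} applies there. This proves bordism invariance. Applied to $B\times[0,1]$, it also proves independence of $(F,\sigma)$.

Continuous families can be approximated by smooth ones, so $Z_k$ is a homomorphism on the framed bordism group $\Omega^{\mathrm{fr}}_{kd}(\Emb)$. For any space $Y$ the map $\Omega^{\mathrm{fr}}_*(Y)\otimes\Q\to H_*(Y;\Q)$ is an isomorphism, since the positive stable stems are finite \cite{Se}. This defines $\zeta_k$.
\end{proof}

\section{Non-triviality of $\zeta_k$}\label{sec:value}

In this section we write $w=(t,y)\in\R\times\R^{d+1}$ and $T=(S^d)^k$, and fix a base point $o\in S^d$.

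\subsection{A family of Seifert manifolds}

Let $V\subset\R^n$ be the ball of radius $1/2$ about the origin. Attach $k$ unknotted hollow handles to the interior of the half-space $\{t\ge0,\ y=0\}$, inside $V\cap\R^{j+2}$. This gives a hypersurface
\[
 \Sigma\cong\bigl(\R^j\times[0,\infty)\bigr)\,\#\,k\,(S^1\times S^j)
\]
of $\R^{j+2}$ with $\partial\Sigma=\R^j$. Its normal bundle in $\R^n$ has a framing which is standard outside $V$. Let $\alpha_r\cong S^1$ and $\beta_r\cong S^j$ be the two factors of the $r$-th summand, for $r$ modulo $k$.

The manifold $\Sigma$ is the boundary connected sum of a half-space with regular neighborhoods of the sets $\alpha_r\cup\beta_r$. Hence it has a spine $X$ consisting of $\Sigma\setminus\Int V$, the sets $\alpha_r\cup\beta_r$, and $k$ connecting arcs. It can be shrunk into any neighborhood of $X$ by an isotopy supported in the open unit ball and fixing all $\alpha_r,\beta_r$.

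\subsubsection{Resolved crossings}
In $\Int V$ the spine has codimension at least two. So we can join each $\beta_{r+1}$ to $\alpha_r$ by disjoint arcs which otherwise miss $X$. Thicken these arcs to disjoint boxes $C_r\subset\Int V$, with coordinates $(u',t',y')\in D^j_1\times[-2,2]\times D^{d+1}_2$, in which $X$ consists of
\[
 \beta_{r+1}\cap C_r=\{t'=0,\ y'=0\},\qquad \alpha_r\cap C_r=\{u'=0,\ y'=o\}.
\]
Let $W$ be a thin uniform neighborhood of $X$ in $\R^n$. Then $W\cap C_r$ has two pieces, one around each of these sets.

Choose a smooth function $h:\R\to[0,1]$ supported in $[-1,1]$ with $h(0)=1$. For $v=(v_1,\dots,v_k)\in(D^{d+1}_1)^k$ define $s_v:W\to\R^n$ to be the shear
\[
 (u',t',y')\longmapsto\bigl(u',\,t',\,y'+h(t')(v_r-o)\bigr)
\]
on the piece of $W\cap C_r$ around $\alpha_r$, and the identity elsewhere. This is an orientation preserving immersion, and it is the inclusion for $v=(o,\dots,o)$. Its only possible double points are between the two pieces in a box. The curve $s_v(\alpha_r)$ meets $\beta_{r+1}$ only when $v_r=0$. So, if $W$ is thin enough, $s_v$ is an embedding for all $v\in T$.

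\subsubsection{The cycle $c_k$}
Put $\Sigma^+=\Sigma\cup(\R^j\times[-\delta,0])$, with $\delta>0$ small. Shrinking $\Sigma$ and thickening it along its framing, we get an embedding
\[
 G:\Sigma^+\times D^{d+1}_\delta\longrightarrow W
\]
with $G(x,y)=x+y$ for $|x|\ge1$, and $G(x,0)=x$ on all $\alpha_r,\beta_r$. Define
\[
 c_k:T\longrightarrow\Emb,\qquad c_k(v):=s_v\circ G|_{\partial\Sigma\times0}.
\]
The same formula gives long immersions for all $v$ in the contractible space $(D^{d+1}_1)^k$. For $v=(o,\dots,o)$ it gives an embedding which is joined to $\iota$ by the shrinking isotopy. Hence $c_k$ lifts to $\fEmb$.

\begin{Thm}\label{thm:value}
$Z_k(c_k)=\pm\sum_{g\in\Dih_k}\chi(g)$.
\end{Thm}

We prove this by writing $Z_k(c_k)$ as a cup product of $k$ linking classes, and then computing those classes.

\subsection{Reduction to a cup product}

As tubes we take $F_v(u,t,y)=s_vG((u,t),y)$, with $\varepsilon=\delta$. Let $\tau:\Sigma^+\to[-\delta,\delta]$ be equal to $t$ on the collar $\R^j\times[-\delta,\delta]$, and to $\delta$ elsewhere. On the image of $s_vG$ put
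\[
 \sigma_v\bigl(s_vG(x,y)\bigr):=(\tau(x),y).
\]
This sends the frontier of the image into the set $J$ obtained from the boundary of the cylinder $[-\delta,\delta]\times D^{d+1}_\delta$ by removing the open top face $t=\delta$. The set $J$ is a disk and misses every $\ell_i$. By Tietze's theorem we extend $\sigma$ over the rest of $T\times\R^n$ with values in $J$.

We now have a defining system for which $\sigma_v^{-1}(\ell_i)$ is the image of the embedding
\[
 f_{v,i}:\Sigma\longrightarrow\R^n,\qquad f_{v,i}(x):=s_vG\bigl(x,\tau(x)y_i\bigr).
\]
Off the knot, $\dir\sigma_v$ is a normal coordinate to this image. Thus $Z_k(c_k)$ is, up to an overall sign, the local degree at $(e,\dots,e)$ of the map on $T\times(\Int\Sigma)^k$ with components $\phi_i(v,x_i,x_{i+1})$, where
\[
 \phi_i(v,x,x'):=\dir\bigl(f_{v,i+1}(x')-a_vf_{v,i}(x)\bigr)\in S^{n-1}.
\]

Take the cube $Q$ large and put $\Sigma_0=\Sigma\cap Q$, so that $f_{v,i}^{-1}(Q)=\Sigma_0$. This is the box $[-R,R]^j\times[0,R]$ with $k$ handles. Let $\partial_-$ be its left face and $\partial_+$ the union of its other faces. Both are disks, and $\partial_-\cup\partial_+=\partial\Sigma_0$.

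\begin{Lem}\label{lem:boundary}
The map $\phi_i$ is defined on all of $T\times\Sigma_0\times\Sigma_0$, and $\phi_i(v,x,x')\neq e$ if $x\in\partial_+$ or $x'\in\partial_-$.
\end{Lem}

\begin{proof}
Suppose that $\phi_i(v,x,x')$ is undefined or equal to $e$. Then the pair $(f_{v,i}(x),f_{v,i+1}(x'))$ is a step with both ends in $Q$. By Lemma~\ref{lem:compact}(1), $\phi_i$ is defined there, $x$ is not on the face $t=0$, and the track is a nonconstant path in $Q$. The track runs in the direction $e$ near $\partial Q$, so it cannot start on the right face or end on the left face. If $x$ lay on one of the remaining faces of $\partial_+$, the track would be a straight segment in $f_{v,i}(\Int\Sigma)$. But this set does not contain $f_{v,i+1}(x')$.
\end{proof}

Pulling back the orientation class of $(S^{n-1},S^{n-1}\setminus e)$ by $\phi_i$ therefore gives a class
\[
 \lambda_i\in H^{n-1}\bigl(T\times(\Sigma_0,\partial_+)\times(\Sigma_0,\partial_-)\bigr).
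\]
We write $\lambda_i(x_i,x_{i+1})$ for its pullback to $T\times\Sigma_0^k$ along the indicated factors, and $\int$ for evaluation on the fundamental class. Each $x_i$ occurs once as a first and once as a second argument. So the product of these classes is relative to the whole boundary, and
\begin{equation}\label{eq:cup}
 Z_k(c_k)=\pm\int_{T\times\Sigma_0^k}\lambda_1(x_1,x_2)\,\lambda_2(x_2,x_3)\cdots\lambda_k(x_k,x_1).
\end{equation}

\subsection{The linking classes}

Let $N=\Sigma_0/\partial\Sigma_0$, the connected sum of $k$ copies of $S^1\times S^j$. Let $\alpha^r\in H^1(N)$ and $\beta^r\in H^j(N)$ be the classes dual to the cycles $\alpha_r,\beta_r$. With suitable orientations $\int_N\alpha^r\beta^r=1$, and the products of all other pairs of these classes vanish. Since $\partial_\pm$ is a disk, the same classes give a basis of $H^*(\Sigma_0,\partial_\pm)$.

Let $\omega_r\in H^d(T)$ be the pullback of a generator of $H^d(S^d,o)$ from the $r$-th factor, and put
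\[
 m_r(x,x'):=\omega_r\,\alpha^r(x)\,\beta^{r+1}(x'),\qquad
 \mu(x,x'):=\sum_{r=1}^k\bigl(m_r(x,x')+(-1)^nm_r(x',x)\bigr).
\]

\begin{Lem}\label{lem:link}
For suitable signs of the $\omega_r$ we have $\lambda_i=\lambda_i^o+\mu$ for all $i$, where $\lambda_i^o$ is pulled back from $\Sigma_0\times\Sigma_0$.
\end{Lem}

\begin{proof}
Let $\lambda_i^o$ be the pullback of the restriction of $\lambda_i$ to $v=(o,\dots,o)$. By the K\"unneth formula, $\lambda_i-\lambda^o_i$ is determined by its restrictions to the spaces $T\times\gamma\times\gamma'$, where $\gamma,\gamma'$ range over the cycles $\alpha_r,\beta_r$. These cycles lie off the collar, so $a_v$ acts as the identity on their images. Thus $\phi_i$ restricts to the Gauss map for the images under $s_v$ of disjoint parallel copies of $\gamma$ and $\gamma'$.

Unless $\{\gamma,\gamma'\}=\{\alpha_r,\beta_{r+1}\}$ for some $r$, these images are disjoint for all $v\in(D_1^{d+1})^k$. The Gauss map is then homotopic to one which is independent of $v$, and $\lambda_i-\lambda_i^o$ restricts to zero.

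Let $(\gamma,\gamma')=(\alpha_r,\beta_{r+1})$. These cycles are disjoint because $k\ge2$, so we may use them in place of their parallel copies. The Gauss map then depends on $v$ only through $v_r$. In the coordinates of $C_r$ one sees that the map
\[
 D_1^{d+1}\times\alpha_r\times\beta_{r+1}\longrightarrow\R^n,\qquad(v_r,x,x')\longmapsto x'-s_v(x)
\]
has exactly one zero, at $v_r=0$, $t'=0$, $u'=0$, and that this zero is nondegenerate. So the Gauss map has degree $\pm1$ on the boundary $S^d\times\alpha_r\times\beta_{r+1}$. This gives the term $m_r(x,x')$. Interchanging the two cycles composes the Gauss map with the antipodal map, of degree $(-1)^n$. This gives the term $(-1)^nm_r(x',x)$.
\end{proof}

\subsection{Evaluation}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
A monomial in the $\omega_r$ vanishes on $[T]$ unless it involves all $k$ of them. Each of the $k$ factors in \eqref{eq:cup} supplies at most one. So the classes $\lambda_i^o$ contribute nothing, and
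\[
 Z_k(c_k)=\pm\int_{T\times N^k}\mu(x_1,x_2)\,\mu(x_2,x_3)\cdots\mu(x_k,x_1).
\]
Attach the factors to the sides of the $k$-gon and expand. A term of the expansion chooses a direction and an index $r$ for each side, and places $\alpha^r$ at the tail and $\beta^{r+1}$ at the head. Its integral vanishes unless every vertex receives a pair $\alpha^r,\beta^r$ with the same index. This means that the sides are directed coherently around the polygon and are indexed consecutively in that direction.

The surviving terms are thus the $2k$ images under $\Dih_k$ of
\[
 m_1(x_1,x_2)\,m_2(x_2,x_3)\cdots m_k(x_k,x_1),
\]
whose integral is $\pm1$. The term belonging to $g$ differs from this one by three signs. Reordering the $k$ factors, of degree $n-1$, gives $\sgn_1(g)^{n-1}$. Renaming the variables permutes $k$ manifolds of dimension $j+1$ and gives $\sgn_0(g)^{j+1}$. If $g$ is a reflection, each factor also carries the coefficient $(-1)^n$, which gives $(\det g)^{nk}$. The product of the three signs is $\chi(g)$.
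\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The manifold $T$ is stably parallelizable. Under \eqref{star}, Theorems~\ref{thm:class} and~\ref{thm:value} and Lemma~\ref{lem:sign} give $\langle\zeta_k,c_k\rangle=\pm2k$. The pullback of $\zeta_k$ to $\fEmb$ takes the same value on a lift of $c_k$. Both spaces are open subsets of affine spaces modelled on nuclear Fr\'echet spaces. They are therefore smoothly paracompact, and their de Rham cohomology is their real singular cohomology \cite[16.10, 34.7]{KM}.
\end{proof}

\section{The spaces $\calA_k$}\label{sec:A}

This section only translates the hypothesis of \cite{SW} into \eqref{star}. We recall what we need of the definition in \cite[\S2]{SW}.

The space $\calA_k$ is spanned by oriented connected graphs with $2k$ vertices and $2k$ edges, modulo certain relations. There are $\theta$-edges and $\eta$-edges. An \emph{e-vertex} has three $\theta$-edges, and an \emph{i-vertex} has one $\theta$-edge and at most two $\eta$-edges. By a \emph{hair} we mean a $\theta$-edge ending at a univalent vertex.

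For orientations, i-vertices, e-vertices, $\eta$-edges and $\theta$-edges have degrees $j$, $n$, $j-1$ and $n-1$. Reversing an $\eta$-edge or a $\theta$-edge gives the sign $(-1)^j$ or $(-1)^n$ respectively. A graph with an orientation reversing automorphism is zero. The graph $\Gamma^{(k)}$ is the $2k$-gon whose edges are alternately $\eta$- and $\theta$-edges.

\subsection{The polygonal graph}

\begin{proof}[Proof of Proposition~\ref{prop:A}, first assertion]
Regard each $\eta$-edge of $\Gamma^{(k)}$, together with its endpoints, as one vertex of a $k$-gon. Then $\Dih_k$ acts on $\Gamma^{(k)}$. Such a block has degree $3j-1\equiv j+1\pmod 2$, and turning it over gives the sign $(-1)^j(-1)^j=1$. The sides are the $\theta$-edges, and a reflection reverses all $k$ of them. So $g$ multiplies the orientation by $\chi(g)$. If $[\Gamma^{(k)}]\ne0$, then $\chi$ is trivial, and Lemma~\ref{lem:sign} applies.
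\end{proof}

\subsection{Even codimension case}

We use three of the defining relations. Their signs will not matter.
\begin{itemize}
\item[(ST)] An e-vertex with a hair can be exchanged for an $\eta$-edge with two bivalent ends.
\item[(C)] A trivalent i-vertex with a hair can be exchanged for a $\theta$-edge with two bivalent ends.
\item[(ST2)] A graph with an $\eta$-edge from a bivalent to a trivalent vertex is a signed sum of two graphs. In one, the $\theta$-edges at these two vertices are interchanged. In the other, they meet at a new e-vertex.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:A}, second assertion]
We show by induction on the number of hairs that every graph is a multiple of $[\Gamma^{(k)}]$ (compare \cite[\S5.1]{SW}). A graph without hairs has only bivalent vertices, since it has as many edges as vertices. So it is $\Gamma^{(k)}$.

If a hair is attached to a trivalent vertex, then ST or C removes it. Otherwise take a hair attached to a bivalent vertex, and follow the $\eta$-edge from that vertex. If its other end is trivalent, then ST2 reduces us to the previous case without changing the number of hairs. If its other end is bivalent, then ST produces an e-vertex with two hairs. A hair with its univalent end has odd degree $n-1+j$, so interchanging the two hairs reverses the orientation, and the graph is zero.

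Hence $\calA_k\ne0$ implies $[\Gamma^{(k)}]\ne0$, and the first assertion applies.
\end{proof}

\subsection{Odd codimension case}

The structure of $\calA_k$ in odd codimension is left open in \cite{SW}. The following remark is not used above. It explains why we keep the hypothesis $[\Gamma^{(k)}]\ne0$ there.

\begin{Rem}\label{rem:odd}
Let $n$ be odd, $j=2$ and $k=4$. Consider the graphs whose $\eta$-edges form two paths of length two, joined by two $\theta$-edges $b_1,b_2$, with a hair at the remaining vertex of each path. Orient such a graph by directing the hairs outward, directing $b_1,b_2$ from the first path to the second, and numbering the $\eta$-edges along the first path and then along the second. Let $\nu$ be the product of the signs of the two orders in which $(b_1,b_2,\text{hair})$ are met along the paths.

Reversing a path changes both $\nu$ and the orientation. Exchanging $b_1$ with $b_2$, or exchanging the paths, changes neither. So $\nu$ is well defined on oriented graphs, and we extend it by zero to all other graphs. Modulo graphs with an e-vertex, the ST2 and STU relations say that interchanging the $\theta$-edges at the ends of an $\eta$-edge changes the sign (see the coboundary in \cite[\S2.3]{S}), and $\nu$ has this property. The other relations concern graphs with an e-vertex, an isolated $\eta$-edge or a multiple edge, on which $\nu$ vanishes. Thus $\calA_4\ne0$.

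On the other hand, for large odd $n$ the computations of \cite[\S\S3--4]{AT} show that $\pi_i\mathrm{Emb}(\R^2,\R^n)\otimes\Q$ vanishes for $i=4d$, and for all $i\le2d+1$ except $i=2d-1$. This space is a connected $H$-space, so its rational cohomology is freely generated by the duals of these groups and vanishes in degree $4d$.
\end{Rem}

\end{document}
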